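\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NP}{{\sf NP}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\adj}{\mathbf{adj}}
\newcommand{\farc}{\mathbf{arc}}
\newcommand{\fedge}{\mathbf{edge}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\newcommand{\problemdef}[3]{
\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.75\textwidth}}
\textit{Instance:} & #2\\
\textit{Question:} & #3
\end{tabular}
\end{minipage}}
\end{center}}

\title{Outerplanar Graph Roots and Graph Roots\\ of Pathwidth at Most~$2$: One Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovach, Heggernes, Kratsch, Lima and Paulusma showed that squares of outerplanar graphs can be recognized in $O(n^4)$ time, and squares of graphs of pathwidth at most~$2$ in $O(n^6)$ time. Each result rests on its own long structural analysis. We give one short proof of both, with running time $O(n^2)$. We show that a minimal square root in either class is defined inside its square by a fixed first-order formula, once the vertices carry suitable labels from a fixed finite set. Since such squares have bounded rank-width, the algorithm is a single model-checking step on the unmodified input graph.
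\end{abstract}

\section{Introduction}\label{s-intro}

The \emph{square} $H^2$ of a graph $H$ is obtained from $H$ by joining every two vertices at distance~$2$. If $G=H^2$, then $H$ is a \emph{square root} of $G$. The graphs that have a square root were characterized by Mukhopadhyay~\cite{Mu67}, but recognizing them is \NP-complete, as shown by Motwani and Sudan~\cite{MS94}.

For a graph class $\cH$, the problem {\sc $\cH$-Square Root} asks whether a given graph has a square root in $\cH$. Polynomial-time algorithms are known when $\cH$ consists of the trees~\cite{LS95}, the proper interval graphs~\cite{LC04}, the bipartite graphs~\cite{La06}, the cactus graphs~\cite{GKPS18} or the cactus-block graphs~\cite{Du19}. In contrast, the problem is \NP-complete for split graphs and for chordal graphs~\cite{LC04}. Sparsity of the root is not enough for tractability either: Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM22} proved \NP-completeness for the graphs that become planar after deleting at most six vertices.

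Our starting point is the work of Golovach, Heggernes, Kratsch, Lima and Paulusma~\cite{GHKLP19}. They solved {\sc $\cH$-Square Root} in $O(n^4)$ time for outerplanar graphs and in $O(n^6)$ time for graphs of pathwidth at most~$2$. Their algorithms remove twins, determine the edges of the root at its vertices of large degree, and delete edges until the treewidth is bounded, so that Courcelle's theorem applies. These steps are justified separately for the two classes, by nineteen structural lemmas in total. We know of no other proof of either result, and we address the following question:

\medskip
\noindent
{\it Can both results be derived from one short argument, without reducing the input graph?}

\subsection*{Our Results}

We give such an argument and obtain running time $O(n^2)$ for both problems (Theorem~\ref{t-main}). It uses two structural properties that the classes share: the treewidth is at most~$2$, and any two vertices are joined by a bounded number of internally disjoint paths of length~$3$. The structural part consists of a greedy colouring, one observation about it, and one lemma on minimal roots. We also recover, for a wider range of classes, the extension in~\cite{GHKLP19} to subclasses definable in counting monadic second-order logic (Theorem~\ref{t-general}).

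In place of the theorems of Bodlaender and Courcelle on treewidth, which are used in~\cite{GHKLP19}, we use their general-purpose counterparts for rank-width. The quadratic running time comes from the rank-width algorithm of Fomin and Korhonen~\cite{FK22}. With the older algorithm of Oum~\cite{Ou08} our proof gives $O(n^3)$, which still implies both original bounds.

Several ingredients are due to others. Guessing a square root in monadic second-order logic is an established method on graphs of bounded treewidth; see~\cite{GHKLP19,GKPS18} and the references there. From~\cite{GHKLP19} we also take the use of minimal roots, and the idea of locating an edge $uv$ of a triangle $uvx$ through a vertex that is adjacent to $u$ or $v$ but not to~$x$. Powers of graphs of bounded treewidth are known to have bounded clique-width, and hence bounded rank-width~\cite{GW09,ST07}. Our colouring is the usual one for the weak colouring numbers of Kierstead and Yang~\cite{KY03}. Recording at each vertex the colours that it can reach, in order to tell odd distances from even ones, is a technique of van den Heuvel, Kierstead and Quiroz~\cite{HKQ19}, who simplified a proof of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite[Section~11.9]{NO12}. Our contribution is to show that labels of this kind identify every edge of a minimal root, including those in triangles (Lemma~\ref{l-key}), and that this makes reduction rules unnecessary.

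Section~\ref{s-pre} collects the tools, Section~\ref{s-idea} outlines the method, and Section~\ref{s-main} contains the proof. The extension is proved in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple; standard notions and facts can be found in~\cite{Di10}. A graph $G$ has vertex set $V_G$ and edge set $E_G$, and $n$ is the number of vertices of the input graph. We write $N_G(u)$ and $N_G[u]$ for the open and closed neighbourhoods of $u$, and $\dist_G$ for distance. The length of a path is its number of edges.

Formulas of the logic MSO$_1$ are built from equality, membership and the adjacency predicate $\adj$, with quantifiers over vertices and vertex sets. The logic CMSO$_1$ can also test the size of a set modulo a constant. The logic CMSO$_2$ has, in addition, variables for edges and edge sets, and the incidence predicate. See~\cite{CE12} for details.

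\begin{lemma}[\cite{KL94,Sy79}]\label{l-mso}
The class of outerplanar graphs and the class of graphs of pathwidth at most~$2$ are definable in {\rm MSO}$_1$.
\end{lemma}

Indeed, the first class is characterized by the forbidden minors $K_4$ and $K_{2,3}$~\cite{Sy79}, and the second by a finite list of forbidden minors~\cite{KL94}. The presence of a fixed minor is expressed by quantifying over its branch sets.

\subsection{Square Roots}

A square root $H$ of $G$ is \emph{minimal} if $(H-e)^2\neq G$ for every $e\in E_H$. If $\cH$ is closed under edge deletion and contains a square root of $G$, then it contains a minimal one: take one with the fewest edges.

\subsection{Treewidth and Pathwidth}

We use two standard facts. In a tree or path decomposition, a connected subgraph that meets two bags meets every bag between them. A graph of treewidth at most~$2$ is a spanning subgraph of a chordal graph with no clique of size~$4$.

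For an integer $p\geq 0$, let $\cT_p$ be the class of graphs of treewidth at most~$2$ in which no two vertices are joined by more than $p$ internally disjoint paths of length exactly~$3$.

\begin{lemma}\label{l-classes}
Outerplanar graphs and graphs of pathwidth at most~$2$ belong to~$\cT_2$.
\end{lemma}

\begin{proof}
These graphs have no $K_4$ minor, so they have treewidth at most~$2$. Let $H$ contain internally disjoint paths $xa_ib_iz$ for $i=1,2,3$. Then $H$ has a $K_{2,3}$ minor and is not outerplanar. Suppose that $H$ has a path decomposition of width at most~$2$. Choose bags $B_i\supseteq\{a_i,b_i\}$, where we may assume that $B_2$ lies between $B_1$ and $B_3$. The first and third paths form a cycle $C$, of which $B_2$ contains at most one vertex. Hence $C-B_2$ is connected and meets $B_1$ and $B_3$ but not $B_2$, a contradiction.
\end{proof}

\subsection{Rank-Width}

A \emph{rank decomposition} of a graph $G$ is a tree of maximum degree at most~$3$ whose leaves are identified with the vertices of $G$. Each edge of the tree splits $V_G$ into two sets $A$ and $B$. Its \emph{width} is the rank over ${\rm GF}(2)$ of the $A\times B$ submatrix of the adjacency matrix of $G$. The \emph{rank-width} of $G$ is the least $k$ such that some rank decomposition has no edge of width more than~$k$; it is~$0$ if $|V_G|\leq 1$.

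Up to the value of the constant, the next lemma follows from~\cite{GW09,ST07}. We include a direct proof.

\begin{lemma}\label{l-rw}
If $H$ has treewidth at most~$2$, then $H^2$ has rank-width at most~$64$.
\end{lemma}

\begin{proof}
Assume that $|V_H|\geq2$, and take a tree decomposition of $H$ of width at most~$2$. For each $v\in V_H$, attach a new leaf with bag $\{v\}$ to a node whose bag contains $v$. Make the maximum degree at most~$3$ by splitting nodes into several nodes with the same bag. The smallest subtree containing the new leaves is a rank decomposition of $H^2$.

Let one of its edges split $V_H$ into $A$ and $B$, and let $S$ be the bag at one end of this edge. Every path of $H$ from $a\in A$ to $b\in B$ meets $S$, so
\[\dist_H(a,b)=\min_{s\in S}\big(\dist_H(a,s)+\dist_H(s,b)\big).\]
Thus the row of $a$ in the $A\times B$ submatrix is determined by the numbers $\min\{\dist_H(a,s),3\}$ for $s\in S$. There are at most $4^3$ distinct rows.
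\end{proof}

The following is the only algorithmic result that we need.

\begin{lemma}[\cite{CMR00,FK22,OS06}]\label{l-mc}
Fix an integer $k$ and a {\rm CMSO}$_1$ formula $\varphi$ whose free variables are vertex sets. There is an $O(n^2)$-time algorithm that, given a graph $G$, either correctly reports that $G$ has rank-width more than $k$, or decides whether some assignment of the free variables satisfies $\varphi$ in $G$ and, if so, finds one.
\end{lemma}

Here a rank decomposition of width at most $2k$ is computed by~\cite{FK22} and converted into a clique-width expression by~\cite{OS06}. The formula is then evaluated by the theorem of Courcelle, Makowsky and Rotics~\cite{CMR00}; see~\cite{CE12} for a treatment that includes counting.

\section{General Algorithmic Approach}\label{s-idea}

By Lemma~\ref{l-rw}, every yes-instance $G$ has bounded rank-width. However, a square root is a set of edges of $G$, and Lemma~\ref{l-mc} only lets us guess sets of vertices. We therefore encode a minimal root $H$ by vertex sets, in three steps.

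\begin{enumerate}
\item \textbf{Orienting edges.} We orient $H$ so that every vertex has at most two out-neighbours, called its parents.
\item \textbf{Assigning types.} We give every vertex one of boundedly many types.
\item \textbf{Identifying parents.} We single out each parent $v$ of a vertex $u$ among the vertices of $N_G(u)$ by two types: the type of $v$, and the type of a suitable vertex of $N_G[u]\cap N_G[v]$.
\end{enumerate}

\noindent
Each vertex then has to store only its own type and at most two pairs of types. The three steps serve to prove that such an encoding exists. The algorithm leaves the search for it to Lemma~\ref{l-mc}.

\section{Outerplanar Roots and Roots of Pathwidth at Most~2}\label{s-main}

We treat the following two problems together.

\problemdef{Outerplanar Root}{a graph $G$.}{is $G=H^2$ for some outerplanar graph $H$?}
\problemdef{Pathwidth-2 Root}{a graph $G$.}{is $G=H^2$ for some graph $H$ of pathwidth at most~$2$?}

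\begin{theorem}\label{t-main}
\textsc{Outerplanar Root} and \textsc{Pathwidth-2 Root} can be solved in $O(n^2)$ time.
\end{theorem}

\noindent
The encoding is constructed in Section~\ref{s-struct} and turned into a formula in Section~\ref{s-alg}.

\subsection{Structural Lemmas}\label{s-struct}

Throughout this subsection, $H\in\cT_p$ and $G=H^2$. Extend $H$ to a chordal graph on $V_H$ with no clique of size~$4$, and orient its edges along a perfect elimination ordering. This gives an acyclic digraph $D$ that contains every edge of $H$ in one direction and has the following property:
\begin{itemize}
\item[$(*)$] every vertex has at most two out-neighbours, and if it has two, then they are joined by an arc.
\end{itemize}
We write $a\to b$ for an arc of $D$. If $a\to b$ and $ab\in E_H$, then $b$ is a \emph{parent} of $a$. Let $P(a)$ be the set of parents of $a$, and let $R_i(a)$ be the set of vertices reachable from $a$ in $D$ by a directed path of length at most~$i$. In particular, $\{a\}\cup P(a)\subseteq R_1(a)$. Given a vertex colouring, a set is \emph{colourful} if its vertices have distinct colours.

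\begin{lemma}\label{l-colour}
There is a colouring $c\colon V_H\to\{1,\ldots,2^{11}\}$ under which $R_5(s)$ is colourful for every vertex $s$.
\end{lemma}

\begin{proof}
As $D$ is acyclic and $|R_{10}(a)|<2^{11}$, we can colour greedily, starting from the sinks, so that every vertex $a$ avoids the colours of $R_{10}(a)\setminus\{a\}$.

Let $a,b\in R_5(s)$ be distinct. Choose two directed paths that have a common first vertex, end in $a$ and $b$, and have minimum total length. This length is at most~$10$. Suppose that both paths have a second vertex, say $a'$ and $b'$. By~$(*)$ and symmetry, we may assume that $a'=b'$ or $a'\to b'$. Starting both paths at $a'$ then reduces the total length, a contradiction. Hence $b\in R_{10}(a)$ or $a\in R_{10}(b)$, and so $c(a)\neq c(b)$.
\end{proof}

We fix such a colouring $c$.

\begin{lemma}\label{l-pair}
If $ab\in E_G$ and $a,b$ have no common parent, then $R_3(a)\cup R_3(b)$ is colourful.
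\end{lemma}

\begin{proof}
By Lemma~\ref{l-colour}, it suffices to show that $b\in R_2(a)$ or $a\in R_2(b)$. This is clear if $ab\in E_H$. Otherwise $H$ has a path $ayb$. As $y$ is not a common parent, either this path is directed, or $a$ and $b$ are the two out-neighbours of $y$ and are joined by an arc by~$(*)$.
\end{proof}

We now define types. A vertex $v$ is \emph{special} if it has two parents and there is a vertex $u$ with $P(u)=\{v,x\}$ for some $x\in P(v)$.

For any two vertices $x$ and $z$, at most $p$ special vertices $v$ satisfy $P(v)=\{x,z\}$. Indeed, each of them gives a path $xuvz$ or $zuvx$ in $H$. These paths are internally disjoint, because $v$ is the unique parent of $u$ outside $\{x,z\}$, whereas $v$ has no parent outside $\{x,z\}$.

Hence we can give each special vertex $v$ an index $i(v)\in\{1,\ldots,p\}$ so that special vertices with the same parents have different indices. All other vertices get index~$0$. The \emph{type} of a vertex $v$ consists of its colour, the set of colours of its parents, and its index:
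\[t(v)=\big(c(v),\,c(P(v)),\,i(v)\big).\]
All types lie in a finite set $\Sigma$ that depends only on $p$.

The next lemma is the core of the proof.

\begin{lemma}\label{l-key}
Suppose that $H$ is a minimal square root of $G$, and let $v$ be a parent of $u$. Then there is a type $\beta$ such that $v$ is the unique vertex $v'\in N_G(u)$ of type $t(v)$ for which $N_G[u]\cap N_G[v']$ contains a vertex of type~$\beta$.
\end{lemma}

\begin{proof}
A \emph{rival} is a vertex of $N_G(u)\setminus\{v\}$ of type $t(v)$. If there is no rival, take $\beta=t(u)$. So assume that a rival exists.

\medskip
\noindent
{\bf Claim 1.} {\it The vertex $u$ has a second parent $x$, and $P(v)\cap P(v')=\{x\}$ for every rival~$v'$.}

\medskip
\noindent
Let $v'$ be a rival. The set $R_3(u)\cup R_3(v')$ contains $v$ and $v'$, so it is not colourful. By Lemma~\ref{l-pair}, $u$ and $v'$ have a common parent $x$. As $c(x)\neq c(v')=c(v)$, we get $x\neq v$, and thus $P(u)=\{v,x\}$. Since $t(v)=t(v')$, the vertex $v$ has a parent of colour $c(x)$. This parent and $x$ both lie in the colourful set $R_2(u)$, so $x\in P(v)$.

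Suppose that $v$ and $v'$ have a second common parent. Then $P(v)=P(v')$, and $u$ shows that $v$ is special. Now $i(v')=i(v)\neq0$ forces $v'=v$, a contradiction. This proves Claim~1.

\medskip
\noindent
Thus $uvx$ is a triangle of $H$, and every rival lies in $N_H(x)$. Let
\[W=N_G(u)\setminus N_H[x].\]

\noindent
{\bf Claim 2.} {\it If $w\in W$, then $w\in P(v)$ or $v\in R_3(w)$. In both cases $R_1(w)\cup R_2(v)$ is colourful.}

\medskip
\noindent
Let $Q$ be a path of length at most~$2$ from $u$ to $w$ in $H$. As $w\notin N_H[x]$, we have $w\neq v$, and $Q$ avoids $x$. If $Q$ contains $v$, then $vw\in E_H$, so $w\in P(v)$ or $v\in R_1(w)$.

Otherwise $Q$ avoids both out-neighbours of $u$. If $Q=uw$, then $w\to u$. If $Q=uyw$, then $y\to u$, and either $w\to y$ or $y\to w$. In the latter case $u$ and $w$ are joined by an arc by~$(*)$, and this arc is $w\to u$. In each case $u\in R_2(w)$, and so $v\in R_3(w)$.

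It follows that $R_1(w)\cup R_2(v)$ is contained in $R_2(v)$ or in $R_5(w)$. This proves Claim~2.

\medskip
\noindent
{\bf Claim 3.} {\it No vertex of $W$ is adjacent in $G$ to a rival.}

\medskip
\noindent
Suppose that $w\in W$ is adjacent in $G$ to a rival $v'$. First assume that $w$ and $v'$ have a common parent $z$. Then $v$ has a parent of colour $c(z)$, and this parent is $z$ because $R_1(w)\cup R_2(v)$ is colourful. By Claim~1 we get $z=x$, contrary to $w\notin N_H[x]$.

So $w$ and $v'$ have no common parent, and $R_3(w)\cup R_3(v')$ is colourful by Lemma~\ref{l-pair}. This set contains $v'$, so it does not contain $v$. Hence $w\in P(v)$ by Claim~2. Then $v'$ has a parent of colour $c(w)$, and this parent is $w$ because both lie in $R_3(w)\cup R_3(v')$. By Claim~1 we get $w=x$, again contrary to $w\notin N_H[x]$. This proves Claim~3.

\medskip
\noindent
We now choose $\beta$. As $H$ is minimal, some two vertices that are adjacent in $G$ have distance more than~$2$ in $H-uv$. They are not $u$ and $v$, because of the path $uxv$. So they are the ends of a path $wuv$ or $wvu$ of $H$. We have $w\notin N_H[x]$, since every vertex of $N_H[x]$ is within distance~$2$ of both $u$ and $v$ in $H-uv$. Hence $w\in W$ and $w\in N_G[u]\cap N_G[v]$. Let $\beta=t(w)$. Then $v$ has the property in the lemma, and it remains to exclude the rivals.

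By Claim~2, the set $\{w,x\}\cup P(w)\cup P(x)\subseteq R_1(w)\cup R_2(v)$ is colourful. As $w\notin N_H[x]$, this gives
\[c(w)\neq c(x),\qquad c(w)\notin c(P(x)),\qquad c(x)\notin c(P(w)).\]
These conditions depend on $w$ only through its type, so no vertex of type $\beta$ lies in $N_H[x]$. Suppose that $v'$ is a rival and that $w'\in N_G[u]\cap N_G[v']$ has type~$\beta$. Then $w'\notin N_H[x]$, and in particular $w'\notin\{u,v'\}$. Thus $w'$ belongs to $W$ and is adjacent to $v'$ in $G$, which contradicts Claim~3.
\end{proof}

\subsection{The Algorithm}\label{s-alg}

It remains to write Lemma~\ref{l-key} as a formula.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it \textsc{Outerplanar Root} and \textsc{Pathwidth-2 Root} can be solved in $O(n^2)$ time.}

\begin{proof}
Let $\cH$ be either of the two classes. It is closed under edge deletion, contained in $\cT_2$ by Lemma~\ref{l-classes}, and defined by an MSO$_1$ sentence $\psi$ by Lemma~\ref{l-mso}. Let $\Sigma$ be the set of types for $p=2$. We introduce vertex set variables $X_\alpha$ and $Y_{\alpha,\beta}$ for $\alpha,\beta\in\Sigma$, and let $\farc(u,v)$ be the formula
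\[
\adj(u,v)\ \wedge\ \exists w\in N[u]\cap N[v]\ \bigvee_{\alpha,\beta\in\Sigma}\big(u\in Y_{\alpha,\beta}\wedge v\in X_\alpha\wedge w\in X_\beta\big),
\]
where $w\in N[u]$ abbreviates $w=u\vee\adj(w,u)$. Let $\fedge(u,v)$ be $\farc(u,v)\vee\farc(v,u)$. Under any assignment of the set variables, $\fedge$ defines a spanning subgraph of the input graph $G$. Let $\psi'$ be $\psi$ with $\adj$ replaced by $\fedge$, and let $\varphi$ be the conjunction of $\psi'$ and
\[
\forall u\,\forall v\neq u\ \Big(\adj(u,v)\leftrightarrow\big(\fedge(u,v)\vee\exists z\,(\fedge(u,z)\wedge\fedge(z,v))\big)\Big).
\]
The formula $\varphi$ does not depend on $G$.

\medskip
\noindent
{\bf Claim.} {\it The graph $G$ has a square root in $\cH$ if and only if some assignment satisfies $\varphi$ in $G$.}

\medskip
\noindent
If an assignment satisfies $\varphi$, then the graph defined by $\fedge$ belongs to $\cH$ and has square $G$. Conversely, suppose that $G$ has a square root $H\in\cH$. Choose $H$ minimal, and define parents and types as in Section~\ref{s-struct}. For $v\in P(u)$, let $\beta(u,v)$ be a type given by Lemma~\ref{l-key}. Put
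\begin{align*}
X_\alpha&=\{v\mid t(v)=\alpha\},\\
Y_{\alpha,\beta}&=\{u\mid u\text{ has a parent }v\text{ with }t(v)=\alpha\text{ and }\beta(u,v)=\beta\}.
\end{align*}
By Lemma~\ref{l-key}, $\farc(u,v)$ holds exactly when $v\in P(u)$. Hence $\fedge$ defines $H$, and $\varphi$ is satisfied. This proves the claim.

\medskip
\noindent
The algorithm applies Lemma~\ref{l-mc} to $G$ with $k=64$ and the formula $\varphi$. If the rank-width is reported to exceed~$64$, then $G$ is a no-instance by Lemma~\ref{l-rw}. Otherwise the claim gives the answer. The running time is $O(n^2)$.
\end{proof}

For a yes-instance, Lemma~\ref{l-mc} also returns a satisfying assignment. Evaluating $\fedge$ on all pairs of vertices then produces a square root in $\cH$ in $O(n^3)$ time.

\section{Conclusions}\label{s-con}

We have shown that squares of outerplanar graphs and squares of graphs of pathwidth at most~$2$ can be recognized in $O(n^2)$ time by the same argument. If the algorithm of Korhonen and Soko{\l}owski~\cite{KS24} is used in Lemma~\ref{l-mc}, the bound becomes $n^{1+o(1)}+O(m)$ for graphs with $m$ edges.

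In~\cite[Section~6]{GHKLP19}, polynomial-time solvability is extended to the CMSO$_2$-definable subclasses of the two classes that are closed under taking subgraphs. By Lemma~\ref{l-classes}, this is a special case of the next theorem.

\begin{theorem}\label{t-general}
Let $p\geq0$, and let $\cH\subseteq\cT_p$ be closed under edge deletion and definable in {\rm CMSO}$_2$. Then {\sc $\cH$-Square Root} can be solved in $O(n^2)$ time.
\end{theorem}

\begin{proof}
Section~\ref{s-struct} applies to every $p$. So the proof of Theorem~\ref{t-main} carries over, once we translate a CMSO$_2$ sentence $\psi$ about the graph defined by $\fedge$ into a CMSO$_1$ formula $\psi'$ about $G$.

Add three first-order conditions to $\varphi$: the sets $X_\alpha$ partition $V_G$; $\farc(u,v)$ and $\farc(v,u)$ never both hold; and for all $u$ and $\alpha$, at most one $v\in X_\alpha$ satisfies $\farc(u,v)$. The assignment built from a minimal root meets these conditions, since $D$ is acyclic and the parents of a vertex have distinct colours.

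Under these conditions, an edge set $S$ of the defined graph is determined by the vertex sets
\[S_\alpha=\{u\mid \farc(u,v)\text{ and }uv\in S\text{ for some }v\in X_\alpha\},\qquad\alpha\in\Sigma,\]
and $|S|=\sum_\alpha|S_\alpha|$. A tuple of vertex sets arises in this way exactly when, for each $\alpha$, every $u\in S_\alpha$ satisfies $\farc(u,v)$ for some $v\in X_\alpha$. We replace quantifiers over edge sets by quantifiers over such tuples, and treat single edges as sets of size~$1$. Equality, membership and incidence become first-order conditions on the tuples, and adjacency becomes $\fedge$. A congruence for $|S|$ becomes a Boolean combination of congruences for the numbers $|S_\alpha|$. This gives~$\psi'$.
\end{proof}

The bound on the number of paths of length~$3$ is needed for our encoding. For $k\geq 2$, let $F_k$ have the edges $xu_i$, $xv_i$, $u_iv_i$ and $v_iz$ for $1\leq i\leq k$. This graph has treewidth~$2$ and is a minimal square root of $K_{2k+2}$. Given $r$ vertex sets with $2^r<k$, some two vertices $v_i$ and $v_j$ lie in exactly the same sets. Exchanging them preserves $K_{2k+2}$ and the sets, but not $F_k$. Hence no fixed formula with vertex set parameters defines every $F_k$ in its square.

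Our method therefore leaves two questions unanswered. Can squares of graphs of treewidth at most~$2$ be recognized in polynomial time? And, as asked in~\cite{GHKLP19}, what is the complexity of {\sc $\cH$-Square Root} for planar graphs? The latter problem is conjectured in~\cite{DLM22} to be \NP-complete.

\end{document}
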